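\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}

\title{\normalsize\bf A POLYNOMIAL LOWER BOUND FOR NODAL INTERSECTIONS OF TORAL EIGENFUNCTIONS AGAINST A SURFACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a curved real-analytic surface in the three-dimensional torus. Bourgain and Rudnick showed that the nodal set of every real eigenfunction of large eigenvalue $4\pi^2m$ meets the surface, in a set of length $O(\sqrt m)$. For random eigenfunctions the length is known to have order $\sqrt m$.

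We prove that the length grows polynomially for \emph{every} eigenfunction. It is at least $m^{2/9-\epsilon}$ if the Gauss-Kronecker curvature is somewhere non-zero, and at least $m^{25/98-\epsilon}$ if it is somewhere positive. The main step shows that the restricted eigenfunction cannot concentrate on any subset of the surface of sufficiently small area. It combines the pair statistics of lattice points on spheres with Fourier restriction theory for the surface.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Nodal intersections for toral eigenfunctions}
Let $\T^3=\mathbb{R}^3/\mathbb{Z}^3$ and $e(t)=e^{2\pi it}$. A Laplace eigenfunction of eigenvalue $4\pi^2m$ has the form
\begin{equation}\label{F}
F(x)=\sum_{\mu\in\E}a_\mu e(\mu\cdot x),\qquad \E:=\{\mu\in\mathbb{Z}^3:|\mu|=\lambda\},\quad \lambda:=\sqrt m.
\end{equation}
We always normalise $\sum|a_\mu|^2=1$.

\begin{defin}
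For real-valued $F$ and a compact smooth surface $\Sigma\subset\T^3$, possibly with boundary, the \textbf{nodal intersection length} is
\[
\LL=\LL(F,\Sigma):=h_1\{x\in\Sigma:F(x)=0\},
\]
where $h_1$ denotes one-dimensional Hausdorff measure.
\end{defin}

Without curvature $\LL$ may vanish at arbitrarily high energy, as $\cos(2\pi jx_1)$ has no zeros on the plane $x_1=0$. For real-analytic $\Sigma$ of nowhere zero Gauss-Kronecker curvature and large $m$, Bourgain and Rudnick \cite[Main Theorem, Theorems 1.1 and 1.3]{BR12} proved that
\begin{equation}\label{BR}
\int_\Sigma|F|^2\asymp_\Sigma1,\qquad\qquad \LL\ll_\Sigma\sqrt m,
\end{equation}
and that the nodal intersection is non-empty. We ask how long it must be.

\subsection{Prior work on nodal intersections}
For curved arcs in $\T^2$, every eigenfunction has $\gg\lambda^{1-\epsilon}$ zeros \cite{BR12,BR15}. In that setting there are only $\lambda^{o(1)}$ frequencies, so that all $L^p$ norms of the restriction are comparable up to a factor $\lambda^{o(1)}$. On $\T^3$ there may be about $\lambda$ frequencies, and this comparison is lost.

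Much more is known when the $a_\mu$ are Gaussian (`arithmetic random waves'). Intersections against curves were studied by Rudnick-Wigman \cite{RW} and Rudnick-Wigman-Yesha \cite{RWY}. Maffucci \cite{Maf}, whose paper is our starting point, found the mean and the variance of $\LL$ against a curved surface. He deduced that $\LL/\sqrt m$ converges in probability to $\pi\,\mathrm{area}(\Sigma)/\sqrt3$ along $m\not\equiv0,4,7\pmod 8$. Limit distributions were obtained by Maffucci-Rossi \cite{MR}.

Recent deterministic work of Demeter \cite{Dem} and Gao-Zhang-Zhang \cite{GZZ} extends the $L^2$ upper bound in \eqref{BR} to higher dimensions. As far as we know, non-emptiness has remained the only lower bound for the nodal intersection valid for all eigenfunctions on $\T^3$; it was not known that $\LL\to\infty$.

\subsection{Statement of main results}
\begin{thm}\label{main}
Let $\Sigma\subset\T^3$ be a real-analytic surface whose Gauss-Kronecker curvature is non-zero at some point, and let $\epsilon>0$. For $m\geq m(\Sigma,\epsilon)$, every real eigenfunction \eqref{F} satisfies
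\[
\LL(F,\Sigma)\geq m^{2/9-\epsilon}.
\]
If the curvature is positive at some point, then
\[
\LL(F,\Sigma)\geq m^{25/98-\epsilon}.
\]
\end{thm}

There is no hypothesis on the coefficients or on the arithmetic of $m$, and the theorem may be applied to any fixed curved piece of $\Sigma$. The second bound covers every closed analytic surface in a ball. We do not reach the order $\sqrt m$ suggested by \eqref{BR} and by the random model: we obtain slightly more than its square root, since $25/98=1/4+1/196$.

Theorem \ref{main} rests on two results about smooth surfaces. We write $A\lessapprox B$ if $A\ll_\delta\lambda^\delta B$ for every $\delta>0$. Constants may depend on the surface and on $\epsilon$, but not on $F$ or $m$, and $m$ is assumed large. In the next two statements $\Sigma$ is smooth, and $\Sigma_0$ is a compact subset of its interior on which the curvature is nowhere zero.

\begin{prop}\label{SZ}
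Every real eigenfunction \eqref{F} satisfies
\[
\lambda\Big(\int_{\Sigma_0}|F|\Big)^2\lessapprox1+\LL(F,\Sigma).
\]
\end{prop}

\begin{thm}[Non-concentration]\label{nonconc}
Put $\theta=24/49$ if the curvature is positive on $\Sigma_0$, and $\theta=5/9$ otherwise. Let $0<\epsilon\leq1/10$. For every eigenfunction \eqref{F} and every measurable $X\subset\Sigma_0$,
\[
\int_X|F|^2\lessapprox\lambda^{\theta+\epsilon}\,\mathrm{area}(X)+\lambda^{-\epsilon/400}.
\]
\end{thm}

The set $X$ may depend on $F$. The sup-norm bound corresponds to $\theta=1$, which would give no information on $\LL$.

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{SZ} and Theorem \ref{nonconc}]
Let $\Sigma_0$ be a small closed disc in the interior of $\Sigma$ on which the curvature is non-zero, respectively positive. Put $X=\{x\in\Sigma_0:|F(x)|^2>\lambda^{\theta+2\epsilon}\}$. By \eqref{BR} applied to $\Sigma_0$, the area of $X$ is $O(\lambda^{-\theta-2\epsilon})$. Hence $\int_X|F|^2=o(1)$ by Theorem \ref{nonconc}, and
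\[
1\ll\int_{\Sigma_0\setminus X}|F|^2\leq\lambda^{\theta/2+\epsilon}\int_{\Sigma_0}|F|.
\]
Proposition \ref{SZ} gives $\lambda^{1-\theta-2\epsilon}\lessapprox1+\LL$. Since $\epsilon$ is arbitrary and $(1-\theta)/2$ equals $2/9$ or $25/98$, the theorem follows.
\end{proof}

Analyticity enters only through the $L^2$ estimate in \eqref{BR}. Proposition \ref{SZ} also gives the optimal exponent, for each eigenfunction, against most translates of the surface.

\begin{cor}\label{translates}
Let $\Sigma$ be as in Theorem \ref{main} and $0<\epsilon<1/4$. For large $m$ and every real eigenfunction \eqref{F}, one has $\LL(F,\Sigma+v)\geq m^{1/2-2\epsilon}$ for all $v\in\T^3$ outside a set of measure at most $m^{-\epsilon}$.
\end{cor}

\subsection{Outline of the proofs and plan of the paper}
Section \ref{seclp} contains the arithmetic. Proposition \ref{SZ} and Corollary \ref{translates} are proven in section \ref{secSZ}, by pairing $F$ with its sign. A short nodal curve forces the sign to have little high-frequency content, while curvature forces the restriction of $F$ to have little low-frequency content. The inequality has the shape of those of Sogge-Zelditch \cite{SZ} and Hezari-Sogge \cite{HS}, although our restriction satisfies no eigenvalue equation. The use of restricted $L^1$ norms to produce zeros of toral eigenfunctions is due to Bourgain-Rudnick \cite{BR12,BR15}.

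Theorem \ref{nonconc} is proven in sections \ref{secnc} and \ref{secsq}. We distribute the frequencies among $O(S)$ cubes $Q$, where $S=\lambda^{\theta+\epsilon}$, so that $|F|^2\ll S\sum_Q|F_Q|^2$. We then show that the square function $\sum_Q|F_Q|^2$ is nearly constant on most of the surface. Splitting a square function into low and high frequencies is a device of Guth-Maldague-Wang \cite{GMW}. Here the non-zero frequencies are differences of nearby lattice points, and by Linnik's lemma only about $R^2$ of these lie in the ball of radius $R$. By duality, we need to bound the Fourier transform of a bounded density on $\Sigma$ along this sparse set.

An $L^\infty\to L^p$ extension estimate for $\Sigma$ leads in this way to $\LL\geq m^{1/(2p-2)-\epsilon}$. Even the optimal range $p>3$ would stop at $m^{1/4}$. To go further for positive curvature, we bound the number of differences in tubes, and apply the weighted estimate of Carbery-Iliopoulou-Wang \cite{CIW}, a consequence of the refined decoupling theorem \cite{GIOW}. Refined decoupling has been combined with Kakeya-type bounds before, notably by Wang-Wu \cite{WW}. Two auxiliary lemmas are proven in appendix \ref{app}.

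\subsection{Future directions}
The main open problem is whether $\LL\gg\sqrt m$ for every eigenfunction. By Proposition \ref{SZ}, the bound $m^{1/2-\epsilon}$ would follow from $1\lessapprox\int_{\Sigma_0}|F|$.

Our theorems use only published results. Two recent preprints improve the exponents by direct substitution in section \ref{secsq}. The range $p>22/7$ of Guo-Liu-Xi \cite{GLX} replaces $2/9$ by $7/30$. The Kakeya maximal estimate of \cite{OAI} replaces $25/98$ by $9/34$.

\section{Lattice points on spheres}\label{seclp}
\subsection{Background}
Every plane contains $\lessapprox1$ points of $\E$ \cite[section 2.3]{BR12}. If $\mu,\mu'\in\E$ and $k=\mu-\mu'$, then $2\mu\cdot k=|k|^2$. Hence
\begin{equation}\label{mult}
\#\{(\mu,\mu')\in\E^2:\mu-\mu'=k\}\lessapprox1\qquad(k\neq0).
\end{equation}
Let $\kappa(r)$ be the largest number of points of $\E$ in a ball of radius $r\geq1$. Slicing by coordinate planes gives the first of the bounds
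\begin{equation}\label{caps}
\kappa(r)\lessapprox r,\qquad\qquad\kappa(r)\lessapprox1+r(r/\lambda)^{1/20};
\end{equation}
the second is \cite[Proposition 1.4]{BR12}. In particular $|\E|\lessapprox\lambda$.

We also need Linnik's basic lemma, in the form
\begin{equation}\label{linnik}
\#\{(\mu,\mu')\in\E^2:0<|\mu-\mu'|\leq r\}\lessapprox r^2.
\end{equation}
This holds for every $m$. Indeed, a pair with $|\mu-\mu'|^2=j$, $0<j<4m$, embeds the non-degenerate form $mx^2+(2m-j)xy+my^2$ into the sum of three squares. By \cite[Proposition 3.4]{ELMV} there are $\lessapprox f$ embeddings, where $f^2$ is the largest square dividing $\gcd(m,j)$. Now use $\sum_{j\leq r^2}\gcd(m,j)\leq r^2\sum_{d|m}1$. The $|\E|$ antipodal pairs occur only when $r\geq2\lambda$.

\subsection{Lemmas on lattice points on spheres}
Fix a parameter $1\leq S\leq\lambda$.

\begin{defin}\label{block}
A \textbf{block} is a function $G(x)=\sum_{\mu\in\B}a_\mu e(\mu\cdot x)$, $\B\subset\E$, for which there are $n\geq S$ and $\sqrt S\ll K\leq\lambda/\sqrt S$ such that:
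\begin{itemize}
\item[(i)] $|\B|\leq n$, $|a_\mu|\leq n^{-1/2}$, and distinct points of $\B$ are at distance at least $\sqrt n$;
\item[(ii)] $\B$ is covered by a family $\mathcal Q$ of $O(S)$ half-open dyadic cubes of side $K$, each containing at most $n/S$ points of $\B$.
\end{itemize}
\end{defin}
By comparing areas on the sphere, (i) implies
\begin{equation}\label{sep}
|\B\cap B(x,r)|\ll1+r^2/n.
\end{equation}

\begin{lemma}\label{decomp}
Every eigenfunction \eqref{F} is a sum of $\lessapprox1$ functions $G$, each of which is a block with $n\leq|\E|$ or satisfies $|G|^2\leq S$ everywhere.
\end{lemma}
\begin{proof}
Arrange the $|a_\mu|$ in decreasing order. Those of rank in $[2^j,2^{j+1})$ give a set of at most $n=2^j$ points on which $|a_\mu|\leq n^{-1/2}$. Join two points of this set if their distance is less than $\sqrt n$. By \eqref{linnik}, the degrees sum to at most $\Delta n$, for an integer $\Delta\lessapprox1$. The points of degree at most $2\Delta$ may be coloured with $2\Delta+1$ colours so that each colour class satisfies (i). At most $n/2$ points remain, and we repeat the argument on them with $n/2$ in place of $n$. This splits $\E$ into $\lessapprox1$ sets $\B$ satisfying (i), each with its own $n$.

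If $n<S$, the corresponding function has $|G|^2\leq n<S$. Otherwise, let $K_0$ be the largest power of two not exceeding $\lambda/\sqrt S$. Partition $\B$ by the maximal dyadic cubes of side at most $K_0$ that meet $\B$ in at most $n/S$ points, discarding empty cubes. Only $O(S)$ cubes of side $K_0$ meet the sphere. If a maximal cube has side $K<K_0$, its parent contains more than $n/S\geq1$ points. There are therefore at most $8S$ such cubes for each $K$, and $K\gg\sqrt n\geq\sqrt S$. Also $K_0\gg\sqrt S$. Grouping the cubes by side length gives $O(\log\lambda)$ blocks.
\end{proof}

Given a block, define
\[
Y:=\{\mu-\mu':\ \mu\neq\mu'\text{ in }\B\cap Q,\ Q\in\mathcal Q\},\qquad Y_R:=\{k\in Y:R/2<|k|\leq R\},
\]
where $R$ is a power of two. If $Y_R$ is non-empty then $\sqrt n\leq R\leq4K$.

For $Z\subset Y_R$ and $v\in\mathcal S^2$, let $t_Z(v)$ be the largest number of points of $Z$ in a cylinder of radius $\sqrt R$ with axis parallel to $v$. Tile $\mathbb R^3$ by cubes $P$ of side $\sqrt R$, and put
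\begin{equation}\label{DM}
D_R:=\sum_P|Y_R\cap P|^2,\qquad\qquad M:=\min(n^2/S,\,R^2).
\end{equation}

\begin{lemma}\label{diffs}
For a block with $n\leq|\E|$ and $Y_R\neq\emptyset$, we have
\begin{gather}
|Y_R|\ll M,\label{count}\\
\int_{\mathcal S^2}t_{Y_R}(v)\,dv\lessapprox n+R,\label{tubes}\\
D_R\lessapprox\frac{M\lambda^2}{n\sqrt R}\qquad\text{if }R\leq n.\label{energy}
\end{gather}
\end{lemma}
\begin{proof}
Write $s=\sqrt R$. By (ii) and \eqref{sep}, the intersection of a cube of $\mathcal Q$ with a ball of radius $2R$ contains $O(M/n)$ points of $\B$. This gives \eqref{count}.

Project $\B$ onto $v^\perp$, tile this plane by squares of side $s$, and let $n_i$ points fall in the square of index $i\in\mathbb Z^2$. The number of pairs whose difference lies in a given cylinder is bounded by $O(1)$ sums of the form $\sum_in_in_{i+l}$. By Cauchy-Schwarz,
\[
t_{Y_R}(v)\ll\sum_in_i^2\leq\#\{(\mu,\mu')\in\B^2:|(\mu-\mu')\times v|\leq2s\}.
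\]
The diagonal contributes at most $n$. Any other pair is counted for a set of $v$ of measure $O(R|\mu-\mu'|^{-2})$. Summing dyadically by \eqref{linnik} proves \eqref{tubes}.

For \eqref{energy}, let $\{x_j\}$ be a maximal $R$-separated subset of $\lambda\mathcal S^2$, and let $\D$ range over the non-empty sets $\B\cap Q\cap B(x_j,2R)$. Every element of $Y_R$ is a difference within some $\D$. Each $j$ gives $O(1)$ sets $\D$, and each point lies in $O(1)$ of them. Thus $\sum_\D|\D|^2\ll M$.

We first bound the number of $\D$ that contribute to a given $P$. Fix $k_P\in Y_R\cap P$. If $\mu,\mu'\in B(x_j,2R)\cap\B$ and $k=\mu-\mu'\in Y_R\cap P$, then $2\mu\cdot k=|k|^2$ implies $|x_j\cdot k_P|\ll R^2+\lambda s$. So $x_j$ lies within $O(R+\lambda s/R)$ of the plane $k_P^\perp$. Comparing areas, the number of contributing sets is
\[
\ll H:=\frac\lambda R\Big(1+\frac{\lambda s}{R^2}\Big).
\]
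Let $\mathcal C_r(\D)$ count the quadruples in $\D$ with $|\mu_1-\mu_2-\mu_3+\mu_4|\leq r$. Cauchy-Schwarz now gives
\begin{equation}\label{overlap}
D_R\ll H\sum_\D\mathcal C_{2s}(\D).
\end{equation}

Choose $\phi$ with $\hat\phi$ smooth, even, non-negative, supported in $B(0,2)$ and equal to $1$ on $B(0,1)$. Put $h_\D(x)=\phi(sx)\sum_{\mu\in\D}e(\mu\cdot x)$. Expanding the fourth power,
\[
\mathcal C_{2s}(\D)\ll s^3\|h_\D\|_{L^4(\mathbb R^3)}^4\ll\mathcal C_{8s}(\D),
\]
and likewise for subsets of $\D$. Partition $\D$ into sets $\D_i$ by a grid of side $\sqrt{\lambda s}$. The $h_{\D_i}$ have Fourier supports in the $2s$-neighbourhoods of boundedly overlapping caps of radius $O(\sqrt{\lambda s})$ on $\lambda\mathcal S^2$. For such functions, the decoupling theorem of Bourgain-Demeter \cite[Theorem 1.1]{BD} states that $\|\sum_ih_{\D_i}\|_4^2\lessapprox\sum_i\|h_{\D_i}\|_4^2$.

As $s\leq\sqrt n$, three points of a quadruple leave $O(1)$ choices for the fourth, so $\mathcal C_{8s}(\D_i)\ll|\D_i|^3$. We have $R^2\geq n$ and $n\lessapprox\lambda$, so \eqref{sep} gives $|\D_i|\lessapprox\min(R^2,\lambda s)/n$. Therefore
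\[
\mathcal C_{2s}(\D)\lessapprox\Big(\sum_i|\D_i|^{3/2}\Big)^2\lessapprox|\D|^2\,\frac{\min(R^2,\lambda s)}n.
\]
Since $H\min(R^2,\lambda s)\leq2\lambda^2s/R$, substitution into \eqref{overlap} proves \eqref{energy}.
\end{proof}

\section{Nodal length and the $L^1$ norm: proof of Proposition \ref{SZ}}\label{secSZ}
\subsection{Background}\label{setup}
Near a point of $\Sigma_0$, lift $\Sigma$ to $\mathbb R^3$ and parametrise it as a graph $\gamma:U\to\mathbb R^3$ over a small disc in the tangent plane. Let $\nu(y)$ be the unit normal. We take $U$ so small that $\gamma$ is $2$-Lipschitz with bounded derivatives, the normals lie in a small cap, and
\begin{equation}\label{gauss}
|\nu(y)-\nu(y')|\asymp|y-y'|,\qquad|\nabla_y(k\cdot\gamma(y))|\asymp|k\times\nu(y)|.
\end{equation}
Fix $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$, and put $d\sigma=\chi(y)dy$. In integrals over $U$, functions on $\T^3$ are evaluated at $\gamma(y)$. By compactness, it suffices to prove Proposition \ref{SZ} and Theorem \ref{nonconc} with $\sigma$ in place of area on $\Sigma_0$.

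Call $b$ a \emph{$\rho$-cutoff}, where $0<\rho\leq1$, if $\supp b\subset\supp\chi$ and $|\partial^\alpha b|\ll_\alpha\rho^{-|\alpha|}$ for all $\alpha$. Write
\[
I(b,k):=\int b(y)e(k\cdot\gamma(y))\,dy.
\]

\begin{lemma}\label{osc}
\emph{(a)} If $b$ is a $\rho$-cutoff and $|k\times\nu|\geq t\gg\rho|k|$ on its support, then for every $A$,
\[
|I(b,k)|\ll_A|\supp b|\,(1+\rho t)^{-A}.
\]
\emph{(b)} Let $b_i$ be $\rho$-cutoffs such that each disc of radius $\rho$ meets $O(1)$ of their supports. If $|k|\geq\rho^{-2}$, then $\sum_i|I(b_i,k)|\ll|k|^{-1}$.
\end{lemma}
The proof is in appendix \ref{app}. Part (b), \eqref{caps} and Schur's test give
\begin{equation}\label{L2}
\int|F|^2d\sigma\ll\max_{\mu\in\E}\sum_{\mu'\in\E}\frac1{1+|\mu-\mu'|}\lessapprox1.
\end{equation}
Since $\mu-\mu'$ is orthogonal to $\mu+\mu'$, we also have
\begin{equation}\label{transv}
|(\mu-\mu')\times\nu|\geq|\mu-\mu'|\,\frac{|(\mu+\mu')\cdot\nu|}{2\lambda}\qquad(\mu,\mu'\in\E).
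\end{equation}

By the \emph{partition at scale $\eta$} we mean a decomposition $\chi=\sum_\tau\chi_\tau$ into non-negative $\eta$-cutoffs, supported in the doubles of the squares of a grid of side $\eta$. Let $\nu_\tau$ be the normal at a point of $\supp\chi_\tau$. By \eqref{gauss}, $|\nu-\nu_\tau|\leq C_1\eta$ on $\supp\chi_\tau$ for a constant $C_1$, and each cap of radius $\eta$ on $\mathcal S^2$ contains $\nu_\tau$ for $O(1)$ indices $\tau$.

\subsection{The proof of Proposition \ref{SZ}}
We may assume $\LL<\infty$. Let $h=\operatorname{sgn}(F\circ\gamma)$, and let $\mathcal Z\subset U$ be the zero set of $F\circ\gamma$. It is an orthogonal projection of part of the nodal intersection, so $h_1(\mathcal Z)\leq\LL$. If $h(y)\neq h(y-z)$, then $y\in\mathcal Z+[0,1]z$. Covering $\mathcal Z$ by sets of small diameter shows that this set has area $O(|z|\LL)$.

Let $h^{(J)}$ be the convolution of $h$ with a standard mollifier of radius $1/J$. For large $J$, the preceding bound gives
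\begin{equation}\label{sign}
\int|h-h^{(J)}|^2d\sigma\ll\LL/J.
\end{equation}
Fix a small $\epsilon>0$. Let $J$ range over the numbers $2^iJ_0$ from $J_0=\sqrt\lambda$ to $J_1\in(\lambda^{1-2\epsilon}/2,\lambda^{1-2\epsilon}]$, and put $d_J=h^{(J)}-h^{(J/2)}$. Then
\begin{equation}\label{split}
\int|F|\,d\sigma=\int Fh^{(J_0)}d\sigma+\sum_{J_0<J\leq J_1}\int Fd_J\,d\sigma+\int F\,(h-h^{(J_1)})\,d\sigma.
\end{equation}
By Lemma \ref{osc}(b), the first term is $\ll\lambda^{-1}\sum|a_\mu|\lessapprox\lambda^{-1/2}$. By \eqref{L2} and \eqref{sign}, the last is $\lessapprox\lambda^\epsilon(\LL/\lambda)^{1/2}$.

For a middle term, take the partition at scale $\eta=\lambda^{\epsilon-1}J$, noting that $1/J\leq\eta\leq\lambda^{-\epsilon}$. With $C$ a large constant, let $F_\tau^\pm$ be the part of $F$ with frequencies in
\[
\E_\tau^\pm:=\{\mu\in\E:|\mu\mp\lambda\nu_\tau|\leq C\eta\lambda\}.
\]
Any $\mu$ outside these two sets has $|\mu\times\nu|\geq\eta\lambda=\lambda^\epsilon J$ on $\supp\chi_\tau$. Lemma \ref{osc}(a) with $\rho=1/J$ gives $I(\chi_\tau d_J,\mu)\ll\lambda^{-\epsilon A}$, so these frequencies contribute $O(\lambda^{-1})$ in total.

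If $\mu,\mu'$ both lie in $\E_\tau^+$, or both in $\E_\tau^-$, then \eqref{transv} and Lemma \ref{osc}(a) give $I(\chi_\tau,\mu-\mu')\ll\eta^2(1+\eta|\mu-\mu'|)^{-2}$. By \eqref{caps} and Schur's test,
\[
\int|F_\tau^\pm|^2\chi_\tau\,dy\lessapprox\eta\sum_{\mu\in\E_\tau^\pm}|a_\mu|^2.
\]
Each $\mu$ belongs to $O(1)$ of the sets $\E_\tau^\pm$. Summing over $\tau$, and using Cauchy-Schwarz and \eqref{sign},
\[
\Big|\int Fd_J\,d\sigma\Big|\lessapprox\Big(\frac{\eta\LL}J\Big)^{1/2}+\frac1\lambda\leq\lambda^{\epsilon}\Big(\frac\LL\lambda\Big)^{1/2}+\frac1\lambda.
\]
There are $O(\log\lambda)$ terms in \eqref{split} and $\epsilon$ is arbitrary, so the proposition follows.\qed

\begin{proof}[Proof of Corollary \ref{translates}]
Take $\Sigma_0$ as in the proof of Theorem \ref{main}, and put $F_v=F(\cdot+v)$. By \eqref{mult} and Parseval, $\int_{\T^3}|F|^4\lessapprox1$. By Fubini and Markov, $\int_{\Sigma_0}|F_v|^4\lessapprox m^\epsilon$ for $v$ outside a set of measure $m^{-\epsilon}$. Now \eqref{BR} and H\"older's inequality give
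\[
1\ll\Big(\int_{\Sigma_0}|F_v|^2\Big)^3\leq\Big(\int_{\Sigma_0}|F_v|\Big)^2\int_{\Sigma_0}|F_v|^4,
\]
and we apply Proposition \ref{SZ} to $F_v$.
\end{proof}

\section{Non-concentration: proof of Theorem \ref{nonconc}}\label{secnc}
\subsection{Statement of estimates}
From now on $S=\lambda^{\theta+\epsilon}$, and blocks are those given by Lemma \ref{decomp}. The first estimate controls the non-constant part of the square function.

\begin{prop}\label{square}
Let $Y$ be the difference set of a block. If $|b_k|\lessapprox1/n$, then
\[
\int\Big|\sum_{k\in Y}b_ke(k\cdot\gamma(y))\Big|\,d\sigma\lessapprox\lambda^{-\epsilon/2}.
\]
\end{prop}

The second removes the frequencies that are nearly tangent to the surface.

\begin{lemma}\label{tangent}
Take the partition at scale $\eta=\lambda^{-\epsilon/20}$. For each $\tau$, let $\mathcal G_\tau$ be any set of $\mu\in\E$ with $|\mu\cdot\nu_\tau|\leq(C_1+2)\eta\lambda$. If $\sum|a_\mu|^2\leq1$, then
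\[
\sum_\tau\int\Big|\sum_{\mu\in\mathcal G_\tau}a_\mu e(\mu\cdot\gamma(y))\Big|^2\chi_\tau\,dy\lessapprox\eta^{1/20}.
\]
\end{lemma}
These will be proven in section \ref{secsq} and appendix \ref{app} respectively.

\subsection{The proof of Theorem \ref{nonconc}}
By Lemma \ref{decomp} and Cauchy-Schwarz, it is enough to treat a block $G$. Let $G_Q$ be its part with frequencies in $Q$, and put
\[
g:=\sum_{Q\in\mathcal Q}|G_Q|^2,\qquad\text{so that}\qquad|G|^2\ll Sg.
\]

\underline{The set where $g$ is large.} Let $\omega(x)=cK^3(1+K|x|)^{-4}$, with $c$ chosen so that $\int_{\mathbb R^3}\omega=1$, and put $\tilde g=g*\omega$. Each $G_Q$ is reproduced by convolution with a kernel that is $O(\omega)$, whence $|G_Q|^2\ll|G_Q|^2*\omega$. Translating $\omega$ by at most $2/K$ changes it by a bounded factor. So there is a constant $C_0$ with
\begin{equation}\label{locconst}
g(x')\leq C_0\,\tilde g(x)\qquad\text{for }|x-x'|\leq2/K.
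\end{equation}
Moreover $\tilde g(x)=b_0+\sum_{k\in Y}b_ke(k\cdot x)$, where $0\leq b_0\leq1$, and $|b_k|\lessapprox1/n$ for $k\in Y$ by \eqref{mult}.

Let $\Omega=\{y\in\supp\chi:g(\gamma(y))>2C_0\}$. By mollifying the indicator of a neighbourhood of $\Omega$, choose $W$ supported within $1/K$ of $\Omega$, with $1_\Omega\leq W\leq1$ and $|\partial^\alpha W|\ll_\alpha K^{|\alpha|}$. Then
\begin{equation}\label{XW}
\int_X|G|^2d\sigma\ll S\,\sigma(X)+\int W|G|^2d\sigma.
\end{equation}
Where $W\neq0$, \eqref{locconst} shows that $\tilde g>2$, and hence that $g\leq C_0\tilde g\leq2C_0(\tilde g-b_0)$. Proposition \ref{square} yields
\begin{equation}\label{Wg}
\int Wg\,d\sigma\lessapprox\lambda^{-\epsilon/2}.
\end{equation}

\underline{Passing from $g$ to $|G|^2$.} Take the partition at scale $\eta=\lambda^{-\epsilon/20}$. By Definition \ref{block}, $1/K\leq\eta$ and $2K\leq\eta\lambda$. Let $G_\tau^\pm$ be the sum of the $G_Q$ for which
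\[
\pm\,\xi\cdot\nu_\tau\geq(C_1+1)\eta\lambda\qquad\text{for all }\xi\in Q.
\]
The frequencies of $G-G_\tau^+-G_\tau^-$ satisfy the hypothesis of Lemma \ref{tangent}.

If $\mu,\mu'$ are both frequencies of $G_\tau^+$, or both of $G_\tau^-$, then \eqref{transv} gives $|(\mu-\mu')\times\nu|\geq\eta|\mu-\mu'|$ on $\supp\chi_\tau$. When $|\mu-\mu'|\geq K\eta^{-2}$, Lemma \ref{osc}(a) with $\rho=1/K$ shows that $I(W\chi_\tau,\mu-\mu')\ll_A\eta^A$. Thus pairs of cubes at distance at least $K\eta^{-2}$ contribute negligibly to $\int W|G_\tau^\pm|^2\chi_\tau$. Each cube has $O(\eta^{-6})$ nearer cubes, and for those we use $2|G_QG_{Q'}|\leq|G_Q|^2+|G_{Q'}|^2$. Therefore
\[
\int W|G_\tau^\pm|^2\chi_\tau\,dy\ll\eta^{-6}\int Wg\,\chi_\tau\,dy+\lambda^{-10}.
\]
Summing over $\tau$, and applying \eqref{Wg} and Lemma \ref{tangent},
\[
\int W|G|^2d\sigma\lessapprox\eta^{-6}\lambda^{-\epsilon/2}+\eta^{1/20}\ll\lambda^{-\epsilon/400}.
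\]
With \eqref{XW}, this proves Theorem \ref{nonconc}.\qed

\section{The square function: proof of Proposition \ref{square}}\label{secsq}
For a measurable function $w$ on $U$ with $|w|\leq1$, put
\[
u(x)=u_w(x):=\int w(y)e(x\cdot\gamma(y))\,d\sigma,\qquad x\in\mathbb R^3.
\]
By duality, it suffices to show for every such $w$ and every $R$ with $Y_R\neq\emptyset$ that
\begin{equation}\label{goal}
V:=\frac1n\sum_{k\in Y_R}|u(k)|\lessapprox\lambda^{-\epsilon/2}.
\end{equation}
From \eqref{DM} and $R\leq4K$ we record
\begin{equation}\label{sizes}
M^{1/2}/n\leq S^{-1/2},\qquad\qquad M^{1/2}\leq R\leq4\lambda/\sqrt S.
\end{equation}
To pass from lattice sums to integrals we use Sobolev's inequality
\begin{equation}\label{sob}
|u(k)|^p\ll_p\sum_{|\alpha|\leq2}\int_{B(k,1/2)}|\partial^\alpha u|^p\qquad(p\geq2).
\end{equation}
Each $\partial^\alpha u$ has the same form as $u$, with $w$ multiplied by a bounded function.

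\subsection{Non-zero curvature}
For smooth compact surfaces of non-vanishing curvature, $\|u_w\|_{L^p(\mathbb R^3)}\ll_p\|w\|_\infty$ for all $p>13/4$. This is due to Guth \cite{Guth} for positive curvature, and to Buschenhenke-M\"uller-Vargas \cite{BMV} and Guo-Oh \cite{GO} for negative curvature. By \eqref{sob}, $\sum_{k\in\mathbb Z^3}|u(k)|^p\ll_p1$. H\"older's inequality, \eqref{count} and \eqref{sizes} give
\[
V\ll_p\frac{M^{1-1/p}}n\leq S^{-1/2}M^{1/2-1/p}\ll\lambda^{1-2/p}S^{-1+1/p}.
\]
Letting $p$ approach $13/4$, we obtain $V\lessapprox\lambda^{5/13}S^{-9/13}$. For $\theta=5/9$ this equals $\lambda^{-9\epsilon/13}$, which proves \eqref{goal}.

\subsection{Positive curvature}
We use two known results.
\begin{itemize}
\item Carbery-Iliopoulou-Wang \cite[Theorem 1.2]{CIW}: for a positively curved patch, $r\geq1$, $\delta>0$ and any weight $\psi\geq0$,
\begin{equation}\label{CIW}
\int_{B(0,r)}|u_w|^2\psi\ll_\delta r^\delta\sup_T\Big(\int_T\psi^2\Big)^{1/2}\int|w|^2d\sigma.
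\end{equation}
Here $T$ ranges over tubes of length $r$ and radius $\sqrt r$ parallel to $\nu(y)$ for some $y\in\supp w$.
\item Wolff \cite{Wolff}: if $f^*_\rho(v)$ is the supremum of the averages of $|f|$ over tubes of length $1$ and radius $\rho$ parallel to $v$, then
\begin{equation}\label{wolff}
\|f^*_\rho\|_{L^{5/2}(\mathcal S^2)}\ll_\delta\rho^{-1/5-\delta}\|f\|_{L^{5/2}(\mathbb R^3)}.
\end{equation}
\end{itemize}

\begin{lemma}\label{sums}
Assume the curvature is positive. For every $Z\subset Y_R$,
\begin{equation}\label{sum1}
\sum_{k\in Z}|u(k)|\lessapprox|Z|^{1/2}\Big(\int_{\mathcal S^2}t_Z(v)\,dv\Big)^{1/4}.
\end{equation}
Moreover,
\begin{equation}\label{sum2}
\sum_{k\in Y_R}|u(k)|\lessapprox|Y_R|^{9/20}D_R^{3/20}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $Z\neq\emptyset$. Split $U$ into the $O(\log\lambda)$ sets $U_j$ on which $2^j\leq t_Z(\nu(y))<2^{j+1}$, and let $u_j$ correspond to $w1_{U_j}$. Since $Z\subset B(0,R)$, the function $t_Z$ changes by a bounded factor when $v$ moves by $R^{-1/2}$. Hence $t_Z\circ\nu\ll2^j$ also on the closure of $U_j$. Apply \eqref{sob} with $p=2$, and \eqref{CIW} with $r=2R$ and $\psi$ the indicator of $Z+B(0,1/2)$. This gives
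\[
\sum_{k\in Z}|u_j(k)|^2\lessapprox2^{j/2}\sigma(U_j)\leq\int t_Z(\nu(y))^{1/2}d\sigma\ll\Big(\int_{\mathcal S^2}t_Z\Big)^{1/2},
\]
the last step by Cauchy-Schwarz and \eqref{gauss}. Cauchy-Schwarz in $k$ and summation over $j$ prove \eqref{sum1}.

For \eqref{sum2}, split $Y_R$ into $O(\log\lambda)$ sets $Z$, by grouping the cubes $P$ with $\Lambda\leq|Y_R\cap P|<2\Lambda$ for dyadic $\Lambda$. Each has $|Z|\Lambda\leq D_R$. Put $\rho=R^{-1/2}$, and define $f(x)=|Z\cap P|$ for $Rx\in P$. Then
\[
\|f\|_{5/2}\ll\rho^{6/5}|Z|^{2/5}\Lambda^{3/5}.
\]
After dilation by $1/R$, the occupied cubes meeting a cylinder of radius $\sqrt R$ are covered by $O(1)$ parallel tubes of length $1$ and radius $\rho$. Each dilated cube has volume $\rho^3$, so $t_Z(v)\ll\rho^{-1}f^*_\rho(v)$. By \eqref{wolff}, $\int_{\mathcal S^2}t_Z\lessapprox|Z|^{2/5}\Lambda^{3/5}$. Now \eqref{sum1} gives
\[
\sum_{k\in Z}|u(k)|\lessapprox|Z|^{3/5}\Lambda^{3/20}=|Z|^{9/20}(|Z|\Lambda)^{3/20},
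\]
and \eqref{sum2} follows.
\end{proof}

We can now prove \eqref{goal} for $\theta=24/49$. By \eqref{sizes}, $R\ll\lambda^{37/49}$.

\underline{First range: $n\leq\lambda^{48/49}$.} By \eqref{sum1}, \eqref{count}, \eqref{tubes} and \eqref{sizes},
\[
V\lessapprox\frac{M^{1/2}}n(n+R)^{1/4}\ll S^{-1/2}\lambda^{12/49}=\lambda^{-\epsilon/2}.
\]

\underline{Second range: $n>\lambda^{48/49}$.} Here $R\leq n$, so \eqref{sum2}, \eqref{count} and \eqref{energy} give
\[
V\lessapprox\frac{M^{9/20}}n\Big(\frac{M\lambda^2}{n\sqrt R}\Big)^{3/20}=\lambda^{3/10}n^{-23/20}M^{3/5}R^{-3/40}.
\]
Using first $R\geq M^{1/2}$ and then $M\leq n^2/S$,
\[
V\lessapprox\lambda^{3/10}n^{-23/20}M^{9/16}\leq\lambda^{3/10}n^{-1/40}S^{-9/16}\leq\lambda^{-9\epsilon/16},
\]
because $\frac1{40}\cdot\frac{48}{49}+\frac9{16}\cdot\frac{24}{49}=\frac3{10}$. This completes the proof of Proposition \ref{square}.\qed

\appendix
\section{Proofs of auxiliary results}\label{app}
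\begin{proof}[Proof of Lemma \ref{osc}]
(a) Put $\Phi=k\cdot\gamma$. On $\supp b$ we have $|\nabla\Phi|\gg t$, while all higher derivatives of $\Phi$ are $O(|k|)=O(t/\rho)$. Hence the derivatives of order $j$ of $\nabla\Phi/|\nabla\Phi|^2$ are $O(t^{-1}\rho^{-j})$. Each integration by parts along this vector field gains a factor $(\rho t)^{-1}$.

(b) Let $y_0$ minimise $|k\times\nu|$ on $\supp\chi$. The normals lie in a small cap, so \eqref{gauss} and the triangle inequality for angles between lines give
\[
2|k\times\nu(y)|\geq|k\times\nu(y)|+|k\times\nu(y_0)|\gg|k|\,|y-y_0|\qquad(y\in\supp\chi).
\]
Cut each $b_i$ by a smooth partition of unity at scale $\rho_0=|k|^{-1/2}\leq\rho$. For each $j\geq0$, there are in total $O(1+j)$ pieces at distance between $j\rho_0$ and $(j+1)\rho_0$ from $y_0$. By (a), or trivially if $j=0$, each contributes $O(\rho_0^2(1+j)^{-3})$. The sum is $O(\rho_0^2)$.
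\end{proof}

\begin{proof}[Proof of Lemma \ref{tangent}]
By Schur's test, it suffices to bound $\max_\mu\sum_{\mu'}\Gamma(\mu,\mu')$, where
\[
\Gamma(\mu,\mu'):=\sum_{\tau:\ \mu,\mu'\in\mathcal G_\tau}|I(\chi_\tau,k)|,\qquad k=\mu-\mu'.
\]
For a given $\mu$, the relevant $\nu_\tau$ lie within $O(\eta)$ of a great circle. There are $O(1/\eta)$ of them, so $\Gamma\ll\eta$ always. For $|k|\geq\eta^{-2}$, Lemma \ref{osc}(b) gives $\Gamma\ll1/|k|$.

If $\mu,\mu'\in\mathcal G_\tau$, then $|k\cdot\nu_\tau|\ll\eta\lambda$. When $|k|\geq C\eta\lambda$ with $C$ large, it follows that $|k\times\nu|\geq|k|/2$ on $\supp\chi_\tau$. Lemma \ref{osc}(a) then gives $\Gamma\ll(\eta^2\lambda)^{-A}$, which is negligible.

Since $\eta\geq\lambda^{-1/200}$, the second bound in \eqref{caps} gives $\kappa(\eta^{-2})\lessapprox1$. Using it again, with $r$ dyadic,
\[
\sum_{\mu'}\Gamma(\mu,\mu')\ll\eta\,\kappa(\eta^{-2})+\sum_{\eta^{-2}\leq r\ll\eta\lambda}\frac{\kappa(r)}r+\frac1\lambda\lessapprox\eta+\eta^2+\eta^{1/20}.\qedhere
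\]
\end{proof}

\end{document}
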